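\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Topological charge in the matrix Sine-Gordon theory]{Reality and topological charge in the matrix Sine-Gordon theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grinevich and Novikov expressed the topological charge of the real finite-gap Sine-Gordon solutions through their hyperelliptic spectral data. We solve this problem for the non-abelian Sine-Gordon system with values in $U(N)\times U(N)$, for every $N$. Every real algebraic curve with at least two ovals occurs here as a spectral curve. The density of the charge is the period of the quasimomentum over a cycle of real ovals oriented by the divisor. We also find the complete homotopy class of the fields on each real Abel torus; in particular, all higher charges vanish. The formula for the density is extended to singular and reducible curves.
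\end{abstract}
\maketitle

\section{Introduction}

The finite-gap method, which goes back to Novikov (1974) and Krichever (1976--77) \cite{Nov1,Kr1}, builds quasiperiodic solutions of a soliton equation from a Riemann surface with marked points and a divisor. These solutions are complex in general. Selecting the real regular ones, and reading off their physical characteristics, requires separate work. The survey \cite{GN3} explains how hard this can be. Its main example is the Sine-Gordon equation
\beq\label{SG}
u_{\xi\eta}=4\sin u,\qquad x=2(\xi+\eta),\quad t=2(\xi-\eta).
\eeq

We study the {\bf matrix Sine-Gordon system} for two unitary $N\times N$ matrices $\Phi_1,\Phi_2$:
\beq\label{MSG}
\begin{aligned}
(\Phi_{1,\xi}\Phi_1^{-1})_\eta&=\Phi_1B\Phi_2^{-1}A-A\Phi_2B\Phi_1^{-1},\\
(\Phi_{2,\xi}\Phi_2^{-1})_\eta&=\Phi_2B\Phi_1^{-1}A-A\Phi_1B\Phi_2^{-1}.
\end{aligned}
\eeq
Here $A=\diag(\alpha_1,\dots,\alpha_N)$ and $B=\diag(\beta_1,\dots,\beta_N)$ are constant and real. This is the unitary form of the two-periodic non-abelian Toda lattice \cite{Mik,Kr2}. For $A=B=I$ it is the matrix version of the noncommutative Sine-Gordon model \cite{LMPPT}; matrix kinks were studied in \cite{LN}. Define a continuous real function $u$ by
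$$
e^{iu}=\det(\Phi_1\Phi_2^{-1}).
$$
For $N=1$ and $A=B=1$ it satisfies (\ref{SG}). As in the scalar case, the {\bf density of topological charge} is
$$
\bar n=\lim_{T\to\infty}\frac{u(x+T,t)-u(x,t)}{2\pi T}.
$$
If the fields have period $T$ in $x$, the integer $T\bar n$ is the {\bf topological charge}. Three problems arise.
\begin{itemize}
\item Problem 1. Describe the spectral data of the unitary solutions, and the real tori which they fill.
\item Problem 2. Express $\bar n$ through these data.
\item Problem 3. The group $U(N)$ also has cohomology in degrees $3,5,\dots$. Find all topological invariants of the fields on a real torus.
\end{itemize}

For $N=1$ the history is as follows. Complex finite-gap solutions appeared in 1976 \cite{KK}. In 1980 Cherednik \cite{Ch1} found the reality condition on the divisor and showed that a curve with $2k$ negative branch points carries $2^k$ real tori. Dubrovin and Novikov \cite{DN} proposed a formula for $\bar n$ in 1982, but their argument was valid only near degenerate curves \cite{Nov2}. Grinevich and Novikov proved it in 2001 \cite{GN1,GN2}, and it is the main theorem of \cite{GN3}:
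\beq\label{GN}
\bar n=\sum_{j=1}^k(-1)^{j-1}s_jU_j .
\eeq
The signs $s_j$ label the torus, and the $U_j$ are components of the direction of the $x$-flow in a special basis of cycles. In 2009 Grinevich and Kaipa \cite{GK} derived (\ref{GN}) from the $\theta$-functional formulas by a multiscale degeneration of the curve. More recent work \cite{Ber,Wr} concerns reality conditions and sharp bounds for $u_x$, again for the scalar equation.

Both proofs of (\ref{GN}) need a hyperelliptic curve. One uses a polynomial of one variable which interpolates the divisor, and the other moves the branch points apart. For (\ref{MSG}) the curve has $2N$ sheets, and any number of ovals may lie over overlapping intervals. We know of no earlier formula for the charge in this case.

We solve Problems 2 and 3 for all $N$. The ovals lying over the negative half-line are oriented by the Cherednik differential, and their sum is a cycle $\cB$. Then
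$$
\bar n=-\frac1{2\pi}\oint_{\cB}dp,
$$
where $dp$ is the quasimomentum differential (Theorem \ref{T2}). No basis of cycles is needed, and $N=1$ gives (\ref{GN}). This is a consequence of a stronger statement: on the whole real torus, each of $\Phi_1,\Phi_2$ is homotopic to an explicit diagonal matrix with only one nonconstant entry (Theorem \ref{T1}). Theorem \ref{T3} extends the formula for $\bar n$ to singular and reducible curves.

Some ingredients are classical. The complex solutions are Krichever's \cite{Kr2}. Our answer to Problem 1 follows the approach of Cherednik \cite{Ch1,Ch2} and Dubrovin \cite{Dub}, and signs on ovals are related to signatures of Hermitian forms as in \cite{Dub,Vin}; we prove it in the form that we need. The counting cycle of the scalar case comes from \cite{GN2}. Our main tool, a continuous choice of half of the points in each fibre over the negative half-line, is modelled on Krein's multipliers of the first kind (see \cite{GL}, and \cite{BJ} for Krein signatures in the Sine-Gordon scattering problem).

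\section{Physically relevant solutions of the matrix system}

The system (\ref{MSG}) is the compatibility condition of the linear problem
\beq\label{Lax}
\begin{aligned}
\psi_{1,\xi}&=\Phi_{1,\xi}\Phi_1^{-1}\psi_1+iA\psi_2, &\psi_{1,\eta}&=-i\lambda^{-1}\Phi_1B\Phi_2^{-1}\psi_2,\\
\psi_{2,\xi}&=i\lambda A\psi_1+\Phi_{2,\xi}\Phi_2^{-1}\psi_2,\quad &\psi_{2,\eta}&=-i\Phi_2B\Phi_1^{-1}\psi_1,
\end{aligned}
\eeq
for a pair $\Psi=(\psi_1,\psi_2)$ of columns in $\mathbb C^N$. The {\bf spectral data} are:
\begin{enumerate}
\item A compact connected Riemann surface $\Gamma$ of genus $g$, and a meromorphic function $\lambda$ with divisor $2Q-2P$. Here $P=P_1+\dots+P_N$ and $Q=Q_1+\dots+Q_N$. These $2N$ marked points are distinct, and $S$ denotes their set. A branch $\zeta=\sqrt\lambda$ is fixed near each of them.
\item A divisor $D$ of degree $g+N-1$, disjoint from $S$ and not necessarily effective.
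\end{enumerate}

For $\nu=1,2$ let $W_\nu(\xi,\eta)$ consist of the functions $\phi$ which are meromorphic outside $S$, satisfy $(\phi)\ge -D$ there, and are such that
$$
\zeta^{1-\nu}e^{-i\alpha_j\zeta\xi}\phi\ \text{ is holomorphic at }P_j,\qquad
\zeta^{1-\nu}e^{i\beta_j\eta/\zeta}\phi\ \text{ is holomorphic at }Q_j .
$$
Denote the values of these expressions by $\phi[P_j]$ and $\phi[Q_j]$. The space $W_\nu$ is the space of sections of a line bundle of degree $g+N-1$, so $\dim W_\nu\ge N$. Call the data {\bf regular} at $(\xi,\eta)$ if, for both $\nu$, an element of $W_\nu$ is determined by its values on $P$ and also by its values on $Q$. This is an open condition.

\begin{lemma}[cf. \cite{Kr2}]\label{L1}
Where the data are regular, there are unique columns $\psi_\nu\in W_\nu^N$ with $\psi_\nu[P_j]=e_j$. The matrices defined by $\Phi_\nu e_j=\psi_\nu[Q_j]$ are invertible and analytic in $(\xi,\eta)$, and (\ref{Lax}), (\ref{MSG}) hold.
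\end{lemma}

\begin{proof}
Both evaluation maps $W_\nu\to\mathbb C^N$ are isomorphisms. Since $\dim W_\nu=N$, the first cohomology vanishes, and the spaces $W_\nu$ form an analytic bundle. In each equation for $\psi_\nu$ in (\ref{Lax}), the difference of the two sides lies in $W_\nu^N$. It vanishes on $Q$ for the $\xi$-equations and on $P$ for the $\eta$-equations, so it is zero. The leading terms of $\psi_{\nu,\xi\eta}=\psi_{\nu,\eta\xi}$ at $P$ give (\ref{MSG}).
\end{proof}

{\bf Definition.} The curve is {\bf admissible} if it has an antiholomorphic involution $\tau$ which satisfies $\lambda\circ\tau=\bar\lambda$ and fixes every point with $0<\lambda<\infty$. The divisor $D$ is {\bf admissible} if there is a meromorphic differential $\Omega$ (the {\bf Cherednik differential}) with
\beq\label{Om}
(\Omega)=D+\tau D-P-Q,\qquad \operatorname{res}_{Q_j}\Omega=1,\quad \operatorname{res}_{P_j}\Omega=-1 .
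\eeq

We call the fixed points of $\tau$ real. On an admissible curve, $\lambda$ has no critical points with $0<\lambda<\infty$, the marked points are real, and $\zeta\circ\tau=\bar\zeta$. Hence $\lambda$ does not change sign on a real oval. There are two kinds of ovals: the {\bf positive} ones, each of which contains marked points, and the {\bf negative} ones $b_1,\dots,b_k$, on which $-\infty<\lambda<0$.

The differential $\Omega$ is unique, hence real: $\overline{\tau^*\Omega}=\Omega$. It has even order at every point of a negative oval. So we can orient each $b_j$ by the condition $\Omega\ge0$. These $k$ orientations form the {\bf topological type} of $D$. The sum of the ovals $b_j$ with these orientations is the {\bf counting cycle} $\cB$.

We first show that admissibility is necessary.

\begin{lemma}\label{L2}
Let $\alpha_1^2,\dots,\alpha_N^2$ be distinct and nonzero. If the data are regular at the origin and $\Phi_1,\Phi_2$ are unitary for small real $(\xi,\eta)$, then $\Gamma$ and $D$ are admissible.
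\end{lemma}

\begin{proof}
Put $J(\lambda)=\diag(I,\lambda^{-1}I)$. For points with $\lambda(\gamma')=\overline{\lambda(\gamma)}$, equations (\ref{Lax}) show that
\beq\label{K}
K(\gamma,\gamma')=\Psi(\gamma')^\dagger J(\lambda(\gamma))\Psi(\gamma)
\eeq
does not depend on $(\xi,\eta)$. Its value at the origin is an algebraic function on the correspondence $\gamma\mapsto\gamma'$, which has $2N$ branches.

Let $\gamma$ be near $P_j$ with coordinate $\zeta$, and $\gamma'$ near $P_l$ with coordinate $\pm\bar\zeta$. Then $K$ is the product of $e^{i(\alpha_j\mp\alpha_l)\zeta\xi}$ and a function holomorphic at $\zeta=\infty$. Since $K$ is independent of $\xi$, it vanishes identically unless $l=j$ and the upper sign is taken. In that case $K\to2$. Thus $K\not\equiv0$ on exactly one branch. By analytic continuation this branch is single-valued. It defines an antiholomorphic map $\tau$, which is an involution because it is one near $P_j$. For $\lambda(\gamma)>0$ the form $J$ is positive, so $K(\gamma,\gamma)>0$ outside a finite set. This forces $\tau\gamma=\gamma$, and the curve is admissible.

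The meromorphic function $h(\gamma)=K(\gamma,\tau\gamma)$ equals $2$ on $S$. Therefore
\beq\label{Omh}
\Omega=\frac{d\lambda}{\lambda h}
\eeq
has the residues required in (\ref{Om}). Near an unmarked point choose a coordinate with $\lambda=\lambda_0+z^m$. Let $d,d'$ be the multiplicities of this point in $D,\tau D$. The function $(z')^{d'}z^{d}\,\Psi(\tau z')^\dagger J(\lambda(z))\Psi(z)$ is holomorphic in $(z,z')$. It vanishes on the $m-1$ lines $z'=\varepsilon z$ with $\varepsilon^m=1$, $\varepsilon\neq1$, so it is $O(z^{m-1})$ on the diagonal. Hence $(\Omega)\le D+\tau D-P-Q$. Both sides have degree $2g-2$, so they are equal.
\end{proof}

From now on the data are admissible, and $A,B$ are arbitrary real diagonal matrices. The quotient $\Sigma=\Gamma/\tau$ is a connected surface with boundary, of Euler characteristic $1-g$. The group $H_1(\Sigma,S;\mathbb Z)$ is therefore free of rank $g+2N-1$. The {\bf real torus} is
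$$
\T=\operatorname{Hom}\bigl(H_1(\Sigma,S;\mathbb Z),U(1)\bigr).
$$
Besides the $g$ usual angles, it has $2N-1$ angles which account for the normalization at the marked points.

A point $\rho\in\T$ is a flat unitary line bundle on $\Sigma$ with unit vectors $v_X$ in the fibres over the points $X\in S$. Parallel transport along a path $c$ from $X$ to $Y$ takes $v_X$ to $\rho(c)v_Y$. Let $F_\rho$ be the pull-back of this bundle to $\Gamma$. Its fibres at $\gamma$ and $\tau\gamma$ are identified. So for meromorphic sections $\phi,\phi'$ the Hermitian product
$$
\langle\phi,\phi'\rangle(\gamma)=\bigl(\phi(\gamma),\phi'(\tau\gamma)\bigr)
$$
is a meromorphic function, and $\langle\phi,\phi\rangle\ge0$ on the ovals. Put
$$
D_1=D,\quad \Omega_1=\Omega,\qquad D_2=D+P-Q,\quad \Omega_2=\Omega/\lambda .
$$
Then $(\Omega_\nu)=D_\nu+\tau D_\nu-P-Q$. Let $W_\nu(\rho)$ be the space of holomorphic sections of $F_\rho(D_\nu)$. Their values at the marked points are $\phi[X]=(\zeta^{1-\nu}\phi)(X)/v_X$. Zeros of $\phi$ are always counted as those of a section of $F_\rho(D_\nu)$.

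For $\phi,\phi'\in W_\nu(\rho)$ consider the differential
$$
\omega_{\phi,\phi'}=\langle\phi,\phi'\rangle\,\Omega_\nu .
$$
It is holomorphic outside $S$ and has at most simple poles on $S$. The residues are $\phi[Q_j]\overline{\phi'[Q_j]}$ and $-\phi[P_j]\overline{\phi'[P_j]}$. If $\phi$ vanishes on a divisor $E$, then
\beq\label{van}
(\omega_{\phi,\phi})\ge E+\tau E-P-Q .
\eeq

\begin{lemma}\label{L3}
For every $\rho\in\T$, evaluation on $P$ and evaluation on $Q$ are isomorphisms $W_\nu(\rho)\to\mathbb C^N$. Let $\psi_\nu\in W_\nu(\rho)^N$ satisfy $\psi_\nu[P_j]=e_j$, and put $\Phi_\nu(\rho)e_j=\psi_\nu[Q_j]$. Then $\Phi_\nu$ is a real-analytic map $\T\to U(N)$.
\end{lemma}

\begin{proof}
Suppose that $\phi\ne0$ vanishes on $P$, and let $m\ge1$ be the least of its orders at the points $P_j$. Then $\lambda^m\omega_{\phi,\phi}$ has poles only on $P$. They are simple, and the residues are nonpositive and not all zero. This contradicts the residue theorem. So evaluation on $P$ is injective, and it is bijective by Riemann--Roch. The residue theorem for $\omega_{\phi,\phi'}$ gives
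$$
\sum_j\phi[Q_j]\overline{\phi'[Q_j]}=\sum_j\phi[P_j]\overline{\phi'[P_j]},
$$
that is, $\Phi_\nu\Phi_\nu^\dagger=I$. Analyticity follows as in Lemma \ref{L1}.
\end{proof}

Let $dp$ (the {\bf quasimomentum}) and $dq$ be the differentials of the second kind with real periods and with principal parts
$$
\begin{aligned}
dp&\sim\tfrac14\alpha_j\,d\zeta, & dq&\sim\tfrac14\alpha_j\,d\zeta &&\text{at }P_j,\\
dp&\sim-\tfrac14\beta_j\,d\zeta^{-1},\quad & dq&\sim\tfrac14\beta_j\,d\zeta^{-1} &&\text{at }Q_j .
\end{aligned}
$$
Put $\vartheta=x\,dp+t\,dq$. The integral of $\vartheta$ between marked points means the difference of the constant terms in the Laurent expansions of a primitive in $\zeta$.

By uniqueness, $\overline{\tau^*\vartheta}=\vartheta$. Hence $\Re\vartheta$ descends to $\Sigma$. Also, the single-valued function $\Im\int\vartheta$ has one and the same value on all ovals, so integrals between marked points are real. We obtain a linear flow on $\T$:
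\beq\label{flow}
\rho_{x,t}(c)=\exp\Bigl(i\Re\int_c\vartheta\Bigr).
\eeq

Call two divisors {\bf equivalent} if their difference is the divisor of a function equal to $1$ on $S$. Equivalent divisors give the same solution.

\begin{lemma}\label{L4}
\begin{enumerate}
\item Admissible data are regular for all real $(x,t)$. They give the unitary solution $\Phi_\nu(\rho_{x,t})$.
\item The equivalence classes of admissible divisors of the same type as $D$ are in bijection with $\T$. The class corresponding to $\rho$ gives the solution $\Phi_\nu(\rho\rho_{x,t})$.
\item All $2^k$ topological types occur.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be the flat continuation of $v_{P_1}$. By (\ref{flow}), the expression $v\exp(-i\int_{P_1}^\gamma\vartheta)$ is a single-valued section of $F_{\rho_{x,t}}$ over $\Gamma\setminus S$, without zeros. It is asymptotic to $e^{-i\alpha_j\zeta\xi}v_{P_j}$ at $P_j$ and to $e^{i\beta_j\eta/\zeta}v_{Q_j}$ at $Q_j$. Division by it identifies $W_\nu(\rho_{x,t})$ with $W_\nu(\xi,\eta)$ and preserves the values on $S$. Now apply Lemma \ref{L3}.

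(2) Given $\rho$, take a meromorphic section $\sigma$ of $F_\rho$ with $\sigma(X)=v_X$ on $S$. The divisor $D'=D+(\sigma)$ is admissible, with differential $\langle\sigma,\sigma\rangle\Omega$, and has the same type as $D$. Its class depends only on $\rho$, and multiplication by $\sigma$ gives the statement about solutions. Different $\rho$ give different classes, because a holomorphic section of a flat unitary line bundle is flat.

Conversely, let $D'$ be admissible of the same type, and put $f=\Omega'/\Omega$. Then $f=1$ on $S$, and $f\ge0$ on all ovals. Since $\deg(D'-D)=0$, the divisor $D'-D$ is the divisor of a meromorphic section $\sigma$ of a flat unitary line bundle $F$ on $\Gamma$. Define $\iota:F_\gamma\to F_{\tau\gamma}$ by $(\iota\sigma(\gamma),\sigma(\tau\gamma))=f(\gamma)$. In flat unitary frames $\iota$ is holomorphic and has no zeros, and its modulus is single-valued. By the maximum principle $\iota$ is flat. After rescaling $\sigma$ it is also unitary. On the ovals $\iota=f/|\sigma|^2$ is positive, hence equal to $1$. It follows that $\iota$ is an involution and that $F$ descends to $\Sigma$. With $v_X=\sigma(X)$ it defines the required $\rho$.

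(3) Remove a conjugate pair of points from $\Gamma$, and embed the rest as a real affine curve. By the Weierstrass theorem, the real polynomial differentials $\omega$ are dense among the continuous real $1$-forms on the ovals. The differential $d\lambda/2\lambda$ has the residues in (\ref{Om}) and has no zeros on the positive ovals. We can therefore choose $\omega$ so that $\Omega=d\lambda/2\lambda+\omega$ has no real zeros and gives prescribed orientations to $b_1,\dots,b_k$. Its zeros and its unmarked poles come in conjugate pairs. Taking one point from each pair, we obtain $D$.
\end{proof}

For $N=1$ an admissible curve is hyperelliptic. For general $N$ there is no restriction on the curve. The next lemma is a $\tau$-equivariant form of the theorem of Ahlfors \cite{Ahl}.

\begin{lemma}\label{L5}
Let $(\Gamma,\tau)$ be any real curve of genus $g$, with its ovals divided into two nonempty groups. Then it is admissible for some function $\lambda$ with $N\le g$, in such a way that the first group consists of the positive ovals and the second of the negative ones.
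\end{lemma}

\begin{proof}
Cut $\Gamma$ along the ovals of the first group. The resulting surface $\Gamma'$ is connected, since at least one oval is left. The involution exchanges the two banks of each cut, and $\Gamma'/\tau=\Sigma$. The space $H^1(\Gamma',\mathbb R)$ has dimension $2g-1$ and its $\tau$-invariant part has dimension $g$. So its anti-invariant part has dimension $g-1$.

For a point $y$ on a cut, let $G_y$ be the sum of the Poisson kernels of $\Gamma'$ with poles at the two copies of $y$, taken with respect to a length element $dy$ on the cuts. This function is $\tau$-invariant, so $*dG_y$ defines an anti-invariant class $w(y)$. From $\int G_y\,dy=1$ we get $\int w(y)\,dy=0$. By Carath\'eodory's theorem, $\sum_{j=1}^Nc_jw(y_j)=0$ for some $N\le g$, some distinct points $y_j$ and some $c_j>0$. Hence $\sum c_jG_{y_j}=\Re\kappa$ for a single-valued holomorphic function $\kappa$. Adding an imaginary constant, we achieve $\kappa\circ\tau=\bar\kappa$.

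The function $\kappa$ maps $\Gamma'$ properly onto the right half-plane. So it is unramified on the boundary, where all its zeros and poles lie. It takes opposite values on the two banks of each cut. Thus $\lambda=-\kappa^2$ is meromorphic on $\Gamma$, with $N$ double poles and $N$ double zeros. It takes positive values only on the cuts. On the remaining ovals $\kappa>0$, so $\lambda<0$.
\end{proof}

\section{Topological charge}

The matrix $\Phi_\nu(\rho)$ compares the values of sections on $P$ with their values on $Q$. We shall move $P$ to $Q$ through divisors on which evaluation stays invertible for all $\rho\in\T$ at once. In other words, we move the whole real torus inside the Jacobian without meeting the theta divisor.

Fix $\nu$, and orient the negative ovals by $\Omega_\nu\ge0$. This is the orientation of $\cB$ for $\nu=1$ and the opposite one for $\nu=2$. For a point $\gamma$ of a negative oval, put $\epsilon(\gamma)=1$ if $\lambda$ decreases as we pass through $\gamma$, put $\epsilon(\gamma)=-1$ if it increases, and put $\epsilon(\gamma)=0$ at a local extremum. Let $\lambda^*(r)$ denote the fibre over $r$, with multiplicities.

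{\bf Definition.} A {\bf half-fibre} over $r<0$ is an effective divisor $E$ such that
\beq\label{half}
E+\tau E=\lambda^*(r)+\sum_{\gamma=\tau\gamma,\ \lambda(\gamma)=r}\epsilon(\gamma)\,\gamma .
\eeq
The half-fibres over $-\infty$ and $0$ are $P$ and $Q$.

The ovals are closed curves, so $\sum\epsilon(\gamma)=0$ and $\deg E=N$. Over a noncritical value, $E$ consists of the real points where $\lambda$ decreases, together with one point from each conjugate pair.

\begin{lemma}\label{L6}
No nonzero element of $W_\nu(\rho)$, $\rho\in\T$, vanishes on a half-fibre.
\end{lemma}

\begin{proof}
For $P$ and $Q$ this is Lemma \ref{L3}. Let $\phi$ vanish on a half-fibre over $r$, where $-\infty<r<0$. Consider the differential
$$
\frac{\lambda}{\lambda-r}\,\omega_{\phi,\phi}.
$$
By (\ref{van}) and (\ref{half}) it has at most simple poles. They lie on $P$ and at the real points over $r$ with $\epsilon=-1$. The residue at $P_j$ is $-|\phi[P_j]|^2$.

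At a point with $\epsilon=-1$ there is a positively oriented real coordinate $z$ such that $\lambda-r=z^m$, with $m$ odd. There $\omega_{\phi,\phi}=(cz^{m-1}+\dots)\,dz$. We have $c\ge0$, because $\omega_{\phi,\phi}\ge0$ along the oval. The residue is $rc\le0$.

So all residues are nonpositive, and their sum is zero. Hence $\phi$ vanishes on $P$, and $\phi=0$ by Lemma \ref{L3}.
\end{proof}

The preimage $\lambda^{-1}([-\infty,0])$ is a finite graph. Orient its edges in the direction of increasing $\lambda$, and let $\cC\in H_1(\Sigma,S;\mathbb Z)$ be the image of their sum. This class does not depend on $D$.

\begin{lemma}\label{L7}
There are continuous paths $\gamma_1(r),\dots,\gamma_N(r)$, $-\infty\le r\le0$, with $\gamma_j(-\infty)=P_j$, such that $\sum\gamma_j(r)$ is a half-fibre over $r$ for every $r$. The sum of these paths has class $\ell_\nu\in H_1(\Sigma,S;\mathbb Z)$, where
\beq\label{ell}
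2\ell_1=\cC-\cB,\qquad 2\ell_2=\cC+\cB .
\eeq
\end{lemma}

\begin{proof}
For $r$ near $-\infty$ the fibre consists of $N$ conjugate pairs, one near each $P_j$. A half-fibre takes one point from each pair and so tends to $P$. The same is true near $r=0$, with $Q$ in place of $P$. Between critical values a half-fibre has a unique continuation. It remains to cross a critical value $r_0$.

Let $\gamma_0$ be a real point of multiplicity $m$ over $r_0$. For $r\ne r_0$ close to $r_0$, the sum of $\epsilon$ over the real points of the fibre near $\gamma_0$ equals $\epsilon(\gamma_0)$. Hence every half-fibre over $r$ has exactly $(m+\epsilon(\gamma_0))/2$ points near $\gamma_0$, on either side of $r_0$.

Now take a conjugate pair of multiplicity $m$ over $r_0$. A nearby half-fibre has $e$ points near one member of the pair and $m-e$ near the other. Every $e$ between $0$ and $m$ can be realized on either side.

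Thus the limit from the left is a half-fibre over $r_0$, and it is also a limit of half-fibres from the right. Matching the colliding points in any way, we continue the paths.

Conjugate edges of the graph have the same image in $\Sigma$, and the paths use one edge from each conjugate pair. Among the real edges, they use those directed against $\cB$ if $\nu=1$ and those directed along $\cB$ if $\nu=2$. So $\ell_1+\ell_2=\cC$ and $\ell_2-\ell_1=\cB$.
\end{proof}

These two lemmas answer Problem 3.

\begin{theorem}\label{T1}
For all admissible data, the map $\Phi_\nu:\T\to U(N)$ is homotopic to
$$
\rho\mapsto\diag\bigl(\rho(\ell_\nu),1,\dots,1\bigr),
$$
with $\ell_\nu$ given by (\ref{ell}). The map $\Phi_1\Phi_2^{-1}$ is homotopic to $\diag(\rho(\cB)^{-1},1,\dots,1)$. Consequently:
\begin{enumerate}
\item The class of $e^{iu}$ in $H^1(\T,\mathbb Z)=H_1(\Sigma,S;\mathbb Z)$ is $-\cB$. It determines the topological type, and it is zero only if $k=0$.
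\item For $\Phi=\Phi_1$, $\Phi_2$ or $\Phi_1\Phi_2^{-1}$, the forms $\operatorname{tr}(\Phi^{-1}d\Phi)^{2m+1}$, $m\ge1$, are exact on $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z\subset\Gamma^N$ be the set of tuples $(\gamma_j)$ such that $F_\rho(D_\nu-\sum\gamma_j)$ has no nonzero sections for any $\rho\in\T$. These bundles have degree $g-1$. The theta divisor is closed and $\T$ is compact, so $Z$ is open. By Lemma \ref{L6}, the path in $\Gamma^N$ given by Lemma \ref{L7} lies in $Z$.

The diagonals of $\Gamma^N$ have real codimension two, and the ends of this path avoid them. We perturb the path inside $Z$, keeping its ends fixed, so that the points $\gamma_j(r)$ are always distinct. Denote by $c_j$ the path of the $j$-th point. It goes from $P_j$ to $Q_{\pi(j)}$ for a permutation $\pi$, and $\sum c_j=\ell_\nu$ in homology.

Trivialize $\mathcal O(D_\nu)$ along $c_j$, independently of $\rho$, so that the frame is $\zeta^{\nu-1}$ at both ends. Trivialize $F_\rho$ along $c_j$ by the parallel transport of $v_{P_j}$. Let $M(r,\rho)$ be the matrix whose $j$-th column is $\psi_\nu(\gamma_j(r))$ in these frames. It is continuous in $(r,\rho)$. It is invertible, since a linear relation between its rows would give a nonzero section vanishing at all the points $\gamma_j(r)$. At the two ends,
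$$
M(-\infty,\rho)=I,\qquad M(0,\rho)e_j=\rho(c_j)^{-1}\,\Phi_\nu(\rho)e_{\pi(j)} .
$$
The group $GL(N,\mathbb C)$ retracts onto the connected group $U(N)$. Therefore $\Phi_\nu$ is homotopic to $\diag(\rho(c_1),\dots,\rho(c_N))$.

Let $R_\varphi$ be the rotation of the plane through the angle $\varphi$. The family
$$
\diag(a,1)\,R_\varphi\,\diag(1,b)\,R_\varphi^{-1},\qquad 0\le\varphi\le\pi/2,
$$
joins $\diag(a,b)$ to $\diag(ab,1)$. Using it $N-1$ times, we get the first assertion. The second follows from $\ell_1-\ell_2=-\cB$.

The surface $\Sigma$ has at least one boundary circle besides $b_1,\dots,b_k$. So the classes of the $b_j$ are linearly independent, which gives (1). Each of the three maps factors through a circle up to homotopy, which gives (2).
\end{proof}

The higher flows of the hierarchy are linear on $\T$. By (2) and the Stokes formula, the mean density of a charge of degree $2m+1\ge3$ along any $2m+1$ such flows is zero. For $m=1$ this charge is the Skyrme number.

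We can now answer Problem 2.

\begin{theorem}\label{T2}
For every solution of (\ref{MSG}) with admissible data,
\beq\label{u}
u(x,t)=-x\oint_{\cB}dp-t\oint_{\cB}dq+f(\rho_{x,t}),
\eeq
where $f$ is a real-analytic function on $\T$. The density of topological charge is
\beq\label{n}
\bar n=-\frac1{2\pi}\oint_{\cB}dp
=\frac14\sum_{j=1}^N\left(\alpha_j\,\frac{\omega_{\cB}}{d\zeta^{-1}}(P_j)-\beta_j\,\frac{\omega_{\cB}}{d\zeta}(Q_j)\right).
\eeq
Here $\omega_{\cB}$ is the holomorphic differential such that $\Im\oint_c\omega_{\cB}$ equals the intersection number $c\circ\cB$ for all cycles $c$ on $\Gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, the map $\rho(\cB)\det(\Phi_1\Phi_2^{-1}):\T\to U(1)$ is null-homotopic. So it equals $e^{if}$ for a real-analytic $f$. Substituting (\ref{flow}), we obtain (\ref{u}). Since $f$ is bounded, the first equality in (\ref{n}) follows.

The periods of $dp$ are real. So the imaginary part of the Riemann bilinear relation for $\omega_{\cB}$ and $dp$ reads
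$$
\oint_{\cB}dp=2\pi\Re\sum_{X\in S}\operatorname{res}_X\Bigl(dp\int\omega_{\cB}\Bigr).
$$
The residues are $-\frac14\alpha_j(\omega_{\cB}/d\zeta^{-1})(P_j)$ and $\frac14\beta_j(\omega_{\cB}/d\zeta)(Q_j)$. They are real, because $\tau\cB=\cB$ implies $\overline{\tau^*\omega_{\cB}}=\omega_{\cB}$.
\end{proof}

{\bf Remark (the scalar case).} Let $N=1$ and $A=B=1$. In the notation of \cite{GN3}, the curve is $\mu^2=R(\lambda)$ and
$$
\Omega=\Bigl(1-\frac{\lambda P_{g-1}(\lambda)}{\mu}\Bigr)\frac{d\lambda}{2\lambda}.
$$
Over the $j$-th negative band, counted from the origin, $|\lambda P_{g-1}|\ge|\mu|$ and $P_{g-1}$ has the sign $s_j$. So $\Omega$ has the sign of $-s_j\,d\lambda/\mu$ there. On the upper sheet $\mu$ has the sign $(-1)^j$ over this band. If $b_j$ is oriented by increasing $\lambda$ on that sheet, as in \cite{GN2}, we get $\cB=\sum(-1)^{j-1}s_jb_j$. Since $U_j=-\frac1{2\pi}\oint_{b_j}dp$, formula (\ref{n}) becomes (\ref{GN}). Thus the alternating signs in (\ref{GN}) come only from the convention for orienting the $b_j$.

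{\bf Remark (nonzero charges).} Suppose that the ovals divide $\Gamma$ into two halves, and let $\Gamma_+$ be one of them. Choose the branches with $\Im\zeta>0$ in $\Gamma_+$, and let all $\alpha_j,\beta_j$ be positive. Normalize $\Im\int dp$ to vanish on the ovals. By the maximum principle it is positive in $\Gamma_+$, so $dp>0$ along $\partial\Gamma_+$. The densities on the $2^k$ tori are then all the sums $\pm m_1\pm\dots\pm m_k$, where $m_j=\frac1{2\pi}|\oint_{b_j}dp|>0$. By Lemma \ref{L5}, every separating curve with at least two ovals carries solutions with $\bar n\ne0$.

\section{Singular spectral curves}

Solitons on a finite-gap background correspond to singular, possibly reducible, curves. They need not fill a compact torus, so Theorem \ref{T1} does not apply. After passing to the normalization, the Baker--Akhiezer function keeps its form, but its pole divisor may have larger degree and the surface may be disconnected. We therefore make the following assumptions.
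\begin{enumerate}
\item $\Gamma$ is a compact Riemann surface, possibly disconnected. The function $\lambda$ is nonconstant on each component and has divisor $2Q-2P$, and there is an involution $\tau$ as in the definition of an admissible curve.
\item $(\Phi_1,\Phi_2)$ is a smooth unitary solution of (\ref{MSG}) on $\mathbb R^2$. The system (\ref{Lax}) has a solution with $\psi_\nu\in W_\nu(\xi,\eta)^N$, $\psi_\nu[P_j]=e_j$ and $\psi_\nu[Q_j]=\Phi_\nu e_j$, where the divisor $D$ has arbitrary degree.
\item The pairing (\ref{K}) vanishes for $\gamma'\ne\tau\gamma$.
\end{enumerate}
When the $\alpha_j^2$ are distinct and nonzero, condition (3) is automatic, by the proof of Lemma \ref{L2}.

Define $\Omega$ by (\ref{Omh}), and define $dp,dq,\vartheta$ as before on each component. Now $\Omega$ may change sign on a negative oval. So we let $\cB$ be the chain formed by the arcs of the negative ovals, each oriented by $\Omega>0$. It need not be closed.

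\begin{theorem}\label{T3}
Under assumptions (1)--(3), the function $u+x\int_{\cB}dp+t\int_{\cB}dq$ is bounded on $\mathbb R^2$. In particular,
$$
\bar n=-\frac1{2\pi}\int_{\cB}dp .
$$
\end{theorem}

\begin{proof}
Call $r<0$ ordinary if the fibre over $r$ is unramified and avoids $D$ and the zeros and poles of $h$. All but finitely many values are ordinary. For such $r$, consider the Gram matrix of the $2N$ vectors $\Psi(\gamma)$, $\lambda(\gamma)=r$, with respect to the form $J(r)$ of signature $(N,N)$. By (3), it splits into the numbers $h(\gamma)$ for the real points and hyperbolic blocks for the conjugate pairs.

Choose one point from each pair, continuously on each interval of ordinary values. Add the real points with $h>0$ to obtain a set $E_1$, and add instead those with $h<0$ to obtain a set $E_2$. Both sets have $N$ elements. The vectors $\Psi(\gamma)$ span a nonnegative subspace of dimension $N$ for $\gamma\in E_1$, and a nonpositive one for $\gamma\in E_2$. Hence
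$$
\delta_\nu(r;x,t)=\det\bigl(\psi_\nu(\gamma)\bigr)_{\gamma\in E_\nu}
$$
never vanishes. Let $a_\nu(r)$ be the increment of $\arg\delta_\nu$ from the origin to the point $(x,t)$. We follow $a_\nu$ from $r=-\infty$ to $r=0$.

{\it The ends.} As $r\to-\infty$ or $r\to0$, the set $E_\nu$ has one point near each $P_j$ or $Q_j$ respectively. At these points $\zeta$ is imaginary, so the exponential factors in $\psi_\nu$ are positive. The holomorphic factors are jointly continuous in all variables, by the Cauchy formula. Hence $a_\nu(-\infty)=0$, and $a_\nu(0)$ is the increment of $\arg\det\Phi_\nu$. The total change of $a_1-a_2$ is therefore $u(x,t)-u(0,0)$.

{\it The exceptional values.} Let $Y=(Y_{\nu\nu'})$ be the transfer matrix of (\ref{Lax}) from the origin to $(x,t)$. It preserves $J(r)$. The nonnegative subspaces of dimension $N$ are the graphs $\psi_2=\sqrt{|r|}\,C\psi_1$ with $\|C\|\le1$. Therefore
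$$
\det\bigl(Y_{11}+\sqrt{|r|}\,Y_{12}C\bigr)\ne0\qquad\text{for all }r<0,\ \|C\|\le1 .
$$
For the subspace defined by $E_1$ at the origin, this determinant equals the ratio $\delta_1(r;x,t)/\delta_1(r;0,0)$. Replacing $C$ by $cC$ with $|c|\le1$, we see that $Y_{11}$ is invertible and that all eigenvalues of $\sqrt{|r|}\,Y_{11}^{-1}Y_{12}C$ lie in the open unit disc. So $a_1(r)$ differs by less than $N\pi/2$ from the increment of $\arg\det Y_{11}$, which is continuous on the whole half-line $r<0$. Thus each jump of $a_1$ is at most $N\pi$. The same holds for $a_2$, with $Y_{22}$ in place of $Y_{11}$.

{\it The ordinary intervals.} On such an interval, the points $\gamma_j(r)$ of $E_\nu$ are algebraic functions of $r$. They extend to holomorphic maps $\gamma_j:\widetilde\Gamma\to\Gamma$ of one compact connected Riemann surface, and the interval lifts to an arc $c\subset\widetilde\Gamma$. The function
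$$
\Delta=\delta_\nu\exp\Bigl(-i\sum_j\int\gamma_j^*\vartheta\Bigr)
$$
is a multivalued meromorphic function on $\widetilde\Gamma$ with single-valued modulus. Its poles are bounded by a divisor independent of $(x,t)$. Hence $d\log\Delta$ is a sum of a bounded number of differentials $\omega_{y,y'}$ with imaginary periods and with simple poles of residues $1,-1$ at points $y,y'$ off the open arc $c$.

The integral of $\Im\omega_{y,y'}$ over a subarc of $c$ is bounded uniformly in $y,y'$. Indeed, the closure of $c$ is covered by finitely many coordinate discs in which $c$ is a straight segment. In each of them, $\omega_{y,y'}$ differs by a uniformly bounded form from $dz/(z-y)-dz/(z-y')$, where terms with poles outside a slightly larger disc are omitted. A segment is seen from any point off it at an angle less than $\pi$.

It follows that the change of $a_\nu$ along the interval is $\Re\int_c\sum_j\gamma_j^*\vartheta+O(1)$, uniformly in $(x,t)$.

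We add the contributions of the finitely many intervals and jumps. In $a_1-a_2$ the integrals over nonreal points cancel. By (\ref{Omh}), as $r$ increases, the real points of $E_1$ move against $\cB$ and those of $E_2$ move along $\cB$. Therefore $u(x,t)-u(0,0)=-\int_{\cB}\vartheta+O(1)$.
\end{proof}

\end{document}
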